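# Brane charges and the cohomology of the Poisson Lie (p+1)-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sati and Schreiber showed that the Noether currents of a closed $(p+2)$-form form a Lie $(p+1)$-algebra which extends the Hamiltonian vector fields by brane charges. The charges are Lie algebra cohomology classes of degrees $2,\dots,p+2$. For volume forms, Janssens, Ryvkin and Vizman proved that the charges of degree 2 form the entire second cohomology. We compute the continuous cohomology in all degrees up to $p+2$, for every connected manifold with a volume form. We do this for the Lie $(p+1)$-algebra, its truncation, the Hamiltonian fields and the divergence-free fields. The answer is governed by the cohomology of the $SU(p+2)$ frame bundle. For arbitrary closed forms we prove that Pontryagin classes force certain charges to vanish.

## 1. Results

### 1.1 What was known

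Let $\omega$ be a closed $(p+2)$-form on an $n$-manifold $X$. Let $\mathrm{Ham}(X,\omega)$ be the Lie algebra of vector fields $v$ with $\iota_v\omega=-dJ$ for some $J$. The Lie $(p+1)$-algebra $\mathfrak{Pois}_\infty(X,\omega)$ of [Ro, FRS] is the complex
$$\Omega^0\to\cdots\to\Omega^{p-1}\to\{(v,J):\iota_v\omega=-dJ\},$$
with brackets given by $\pm\iota_{v_1\wedge\dots\wedge v_k}\omega$. Sati and Schreiber identify it with the algebra of WZW currents. Their main theorem [SS, Propositions 3.4 and 5.2] says that its truncation is a central extension by $p$-brane charges,
$$0\to H^p_{\rm dR}(X)\to\mathfrak{Pois}(X,\omega)\to \mathrm{Ham}(X,\omega)\to0. \tag{1}$$

The untruncated extension has a *charge class* for every cycle of dimension at most $p$:
$$\kappa:H_{p+2-k}(X)\to H^k(\mathrm{Ham}(X,\omega)),\qquad \kappa(z)(v_1,\dots,v_k)=\int_z\iota_{v_1\wedge\dots\wedge v_k}\omega,\qquad 2\le k\le p+2 .$$
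These classes obstruct a splitting [CFRZ, FLZ], and those with $k=2$ classify (1). Throughout, coefficients are real and cochains are continuous for the $C^\infty$ topology.

The theorem of [SS] does not say which charges are nonzero, or whether the symmetry algebra has other higher central extensions. The best previous answers are in degree two.

* For symplectic forms ($p=0$), Janssens and Vizman computed $H^2$ [JV].
* For volume forms ($p=n-2\geq1$), Janssens, Ryvkin and Vizman proved Roger's conjecture that (1) is universal, so that $\kappa$ is bijective for $k=2$ [JRV]. They also computed $H^2$ of the divergence-free fields and of the compactly supported versions.

These are the only two nondegenerate cases in which every $p$-form is a current. Individual higher classes were constructed by McDuff [Mc] and Reznikov [Re]. I know of no previous computation, for general manifolds, of the cohomology of divergence-free fields in any degree above two.

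### 1.2 What is new

The first result holds for every closed form.

**Theorem A.** *Let $\gamma\in H^{2j}(X)$ be a polynomial in the Pontryagin classes of $X$, with $j>n-p-2$. Then $\kappa(\gamma\cap z)=0$ for every $z\in H_{p+2-k+2j}(X)$.*

Now let $M$ be a connected manifold without boundary, compact or not, of dimension $n=p+2\ge2$, with a volume form $\mu$. Put
$$\mathfrak g_1=\{v:L_v\mu=0\},\quad \mathfrak g_2=\mathrm{Ham}(M,\mu),\quad \mathfrak g_3=\mathfrak{Pois}(M,\mu),\quad \mathfrak g_\infty=\mathfrak{Pois}_\infty(M,\mu).$$
Let $R$ be the curvature of a Riemannian metric with volume form $\mu$. Define
$$\mathcal A=\Omega(M)\otimes\Lambda(h_2,\dots,h_n),\qquad |h_i|=2i-1,\qquad dh_i=\operatorname{tr}R^i .$$
With the subscript $c$ denoting compact support, set
$$K=H(\mathcal A_c),\qquad \bar K=H(\mathcal A_c/\Omega_c(M)),\qquad \pi^*:H_c(M)\to K,$$
where $\pi^*$ is induced by the inclusion. The algebra $\mathcal A$ is the standard model of the $SU(n)$ frame bundle of $TM\otimes\mathbb C$. Thus $K$ is the compactly supported cohomology of that bundle. The proofs use only the algebraic definition.

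Sending $h_i$ to the Chern–Simons form of $\operatorname{tr}R^i$ maps $\mathcal A$ to the invariant forms on the $SL_n(\mathbb R)$ frame bundle of $(M,\mu)$. Each $v\in\mathfrak g_1$ has a natural lift $\hat v$ to that bundle. This gives a chain map
$$\Psi:\mathcal A_c\to C(\mathfrak g_1),\qquad \Psi(a)(v_1,\dots,v_k)=\int_M a(\hat v_1,\dots,\hat v_k)\,\mu .$$
Under Poincaré duality, $\kappa=\pm\Psi\circ\pi^*$.

If $n$ is odd, put $Y=0$. If $n$ is even, let $Y$ be a copy of $H_c(M)$, with elements $y_\alpha$ of degree $n-1+|\alpha|$. In that case choose a homogeneous basis $\alpha_a$ of $H_c(M)$ and classes $\beta^a\in H(M)$ with $\int\beta^a\alpha_b=\delta^a_b$. Put $x_a=\pi^*\alpha_a$ and
$$Q(\alpha)=\int_M\Big(\mu+\sum_{|\alpha_a|>0}x_a\beta^a\Big)^2\alpha\ \in\ \operatorname{Sym}(K^{\ge1}). \tag{2}$$
Here Sym is the free graded-commutative algebra. Only finitely many terms contribute, because $\alpha$ has compact support. For all $n$, define dg algebras
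$$\mathfrak M_t=\operatorname{Sym}(K^{\ge t}\oplus Y)\quad(t=1,2,3),\qquad \mathfrak M_\infty=\operatorname{Sym}(\bar K\oplus Y).$$
The differential of $\mathfrak M_\infty$ is zero. The differential of $\mathfrak M_t$ vanishes on $K$ and sends $y_\alpha$ to $Q(\alpha)$, with the $x_a$ of degree less than $t$ set to zero.

**Theorem B.** *For $t=1,2,3,\infty$ there is a homomorphism of graded algebras
$$H(\mathfrak M_t)\to H(\mathfrak g_t)$$
which is bijective in degrees $\le n=p+2$ and injective in degree $n+1$. For $t\le3$ it is given by $\Psi$ on $K^{\ge t}$.*

For odd $n$ this says, for example, that $H(\mathrm{Ham}(M,\mu))\cong\operatorname{Sym}(K^{\ge2})$ through degree $n$. Since $K^k=H^k_c(M)$ for $k\le2$, the degree two case recovers the computation of $H^2(\mathfrak g_t)$ in [JRV].

**Corollary C.** *Let $n\ge3$.*

1. *A charge class $\kappa(z)$ vanishes if and only if $\pi^*$ kills the Poincaré dual of $z$. The only possible exception is the point class on a closed manifold of even dimension. Its charge vanishes if and only if $\pi^*[\mu]\in\mathbb R\,Q(1)$ in $\mathfrak M_2$.*
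2. *For closed $M$, the extension $\mathfrak g_\infty\to\mathfrak g_2$ has a continuous $L_\infty$-section if and only if $\pi^*H^k(M)=0$ for $2\le k\le n$ when $n$ is odd, and for $2\le k\le n-1$ when $n$ is even.*
3. *For closed $M$, we have $H^3(\mathfrak g_2)\cong H^3(M)\oplus\mathbb R$ if the real class $p_1(M)$ is zero, and $H^3(\mathfrak g_2)\cong H^3(M)$ otherwise.*
4. *$H^1(\mathfrak g_\infty)=H^2(\mathfrak g_\infty)=0$. The group $H^3(\mathfrak g_\infty)$ is zero for noncompact $M$. For closed $M$ it has dimension $1$ if $n\ne4$, and dimension $2$ if $n=4$.*

So the bijectivity of $\kappa$ in degree two fails in both directions in higher degrees. On $\mathbb{HP}^m$ with $m\ge2$, the class $p_1$ generates the cohomology ring, and every charge is trivial. On $S^7$, the Betti numbers of $\mathfrak g_2$ in degrees $0,\dots,7$ are $1,0,0,1,0,1,0,2$, although there is only one brane charge.

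Theorem B covers every degree in which charge classes occur. It concerns volume forms on ordinary manifolds; I make no claim about the supergeometric examples in [SS].

The classical computation for all vector fields [Fu, BS] uses partitions of unity and the Euler field. Neither is available for divergence-free fields. We restore partitions of unity by working first with $\mathfrak g_\infty$, which consists of arbitrary forms. Lemma 2 replaces the Euler field.

## 2. Conventions and proof of Theorem A

We write $(C(\mathfrak g),\delta)$ for the continuous Chevalley–Eilenberg algebra. The *arity* of a cochain is its number of arguments. For our algebras it never exceeds the degree.

Call a chain map **$N$-connected** if it is bijective on cohomology in degrees $\le N$ and injective in degree $N+1$. Equivalently, its cone is acyclic in degrees $\le N$. This property is stable under composition. It follows from the same property on associated graded complexes, for filtrations that are finite in each degree, or increasing, exhaustive and bounded below. Over $\mathbb R$, the functor Sym commutes with cohomology.

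**Lemma 1.** *Let $\varphi:A\to C$ be a map of nonnegatively graded commutative dg algebras. Adjoin to both sides free generators $b_a$ of positive degree, whose differentials are cocycles of $A$ and their images in $C$. Then $\varphi$ is $N$-connected if and only if the extended map $\varphi'$ is.*

*Proof.* Word length in the $b_a$ filters $\operatorname{Cone}\varphi'$ with quotients $\operatorname{Cone}\varphi\otimes\operatorname{Sym}^i\langle b_a\rangle$. If $\operatorname{Cone}\varphi$ is acyclic below degree $j$, then $\operatorname{Cone}\varphi'/\operatorname{Cone}\varphi$ is acyclic in degrees $\le j$. So the two cones have the same lowest nonzero cohomology group. ∎

We also use cochains with values in $\Omega(X)$, regarded as a trivial module. They form a dg algebra with differential $D=\delta+d$, graded-commutative for the total degree. When integrating we write the cochain factor on the left. Then $\int Dc=\delta\int c$ whenever there is no boundary term.

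In a chart, let $\xi^i$ be the cochain $v\mapsto v^i$, and put $\eta^i=dx^i-\xi^i$. From $\delta\xi^i=-\xi^j\partial_j\xi^i$ we get
$$D\xi^i=\eta^j\partial_j\xi^i,\qquad D\eta^i=(\partial_j\xi^i)\,\eta^j. \tag{3}$$
Among cochains given by differential operators, let $I$ be the ideal locally generated by the $\eta^i$. It is $D$-stable, and $I^{n+1}=0$.

For a form $\omega$, let $\tilde\omega$ be obtained by replacing each $dx^i$ by $\eta^i$. Its component of arity $k$ is $\pm\iota_{v_1\wedge\dots\wedge v_k}\omega$. By (3),
$$D\tilde\omega=\widetilde{d\omega}+\widetilde{L_\xi\omega}.$$
So $D\tilde\omega=0$ for closed invariant $\omega$, as in [FLZ], and $\kappa(z)=\pm[\int_z\tilde\omega]$.

**Proof of Theorem A.** We adapt Bott's vanishing argument. Let $\nabla$ be a torsion-free connection on $TX$. Subtracting the $\operatorname{End}(TX)$-valued cochain $\nabla\xi$ gives a second connection over our dg algebra. Its local matrix is
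$$\theta^i_k=\Gamma^i_{lk}\eta^l-\Xi^i_k,\qquad \Xi^i_k=\partial_k\xi^i .$$
Differentiating (3) gives $D\Xi\equiv\Xi^2\pmod I$. Hence the curvature $F=D\theta+\theta^2$ has entries in $I$.

Represent $\gamma$ by $f(R_\nabla)$, where $f$ is an invariant polynomial of degree $j$. The Chern–Weil transgression formula gives $f(R_\nabla)=f(F)+Dc$ for a global cochain $c$. Now $f(F)\tilde\omega\in I^{j+p+2}=0$, so
$$f(R_\nabla)\,\tilde\omega=D(c\,\tilde\omega).$$
Integrate over $z$. The left side represents $\pm\kappa(\gamma\cap z)$, because homologous currents give cohomologous cocycles. The right side gives a coboundary. ∎

## 3. Formal divergence-free fields through degree $2n$

Let $S$ be the Lie algebra of formal divergence-free vector fields on $\mathbb R^n$, with $n\ge2$. Its continuous dual $S'$ is spanned by the derivatives $\partial_\lambda\xi^i$ at $0$, modulo the derivatives of $\partial_i\xi^i$. We have $C(S)=\Lambda S'$.

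Let $V=\langle\partial_1,\dots,\partial_n\rangle$. The group $GL(V)$ acts on $C(S)$, and its centre gives $\partial_\lambda\xi^i$ the *weight* $|\lambda|-1$. Put $e=(-1)^n\xi^1\cdots\xi^n$.

All weights in $C(S)$ are at least $-n$. The subcomplex of weight $-n$ is $C(\mathfrak{sl}_n)\,e$. Its cohomology is $\Lambda(h_2,\dots,h_n)\,e$, where $h_i$ now denotes a nonzero multiple of $\operatorname{tr}\Xi^{2i-1}$. Such classes appear for measured foliations in [Hu].

**Lemma 2.** *For $0<q\le2n$, the group $H^q(S)$ is concentrated in weight $-n$. Hence the inclusion $\mathbb R\oplus\Lambda(h_2,\dots,h_n)e\to C(S)$ is $2n$-connected.*

The classical argument by invariant theory (see [Fu, Ch. 2]) applies in degrees below $n$. We double the range by integrating by parts, an idea related to [GM].

*Proof.* Consider the double complex $\Lambda(dx)\otimes C^{>0}(S)$ with differential $D=\delta+d$. Here $d=dx^i\partial_i$, the $\partial_i$ act as total derivatives, and $dx^i$ has weight $-1$. All maps below are $GL(V)$-equivariant, and all representations are completely reducible.

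*Total cohomology.* Use the shift familiar from gravitational BRST theory [Br]: replace the undifferentiated $\xi^i$ by $\xi^i-dx^i$, and fix all other generators. By (3), this automorphism of $\Lambda(dx)\otimes C(S)$ intertwines $\delta$ with $D$. It fixes $\Lambda(dx)$. Dividing by this subcomplex, we find
$$H\big(\Lambda(dx)\otimes C^{>0}(S),D\big)\cong\Lambda(dx)\otimes H^{>0}(S). \tag{4}$$

*Cohomology of $d$.* Let $A=\operatorname{Sym}V$, acting on tensor products by the Leibniz rule. In cochain degree $k$ and form degree $n-j$, the $d$-cohomology is
$$d^nx\otimes\operatorname{Tor}^A_j(\mathbb R,\Lambda^kS').$$
There is an exact sequence $0\to A\to A\otimes V^*\to S'\to0$, in which $1\mapsto\partial_i\xi^i$. For any $A$-module $E$, the module $A\otimes E$ is free. Tensoring the sequence with $E$ therefore gives
$$\operatorname{Tor}_j^A(\mathbb R,S'\otimes E)=0\quad(j\ge2),\qquad \operatorname{Tor}^A_1(\mathbb R,S'\otimes E)=E^V,$$
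where $E^V$ is the common kernel of the $\partial_i$.

The Koszul resolution identifies $E^V$ with $\operatorname{Tor}_n^A(\mathbb R,E)$ as a vector space. Since $n\ge2$, the first formula shows that $E^V=0$ for $E=(S')^{\otimes(k-1)}$ with $k\ge2$. So for $k\ge2$, the module $(S')^{\otimes k}$ and its summand $\Lambda^kS'$ have no higher Tor. For $k=1$ there is one additional class, $\iota_\xi d^nx$, of weight $-n$.

Apart from that class, the $d$-cohomology lies in form degree $n$. Since $\mathbb R\otimes_AA^{\otimes k}\cong A^{\otimes(k-1)}$, its part of total degree $n+k$ is a quotient of
$$(\det V)^{-1}\otimes(\operatorname{Sym}V)^{\otimes(k-1)}\otimes(V^*)^{\otimes k}. \tag{5}$$

*Conclusion.* The subalgebra $\mathfrak{sl}_n\subset S$ acts trivially on $H^q(S)$. So $H^q(S)$ is a sum of characters $(\det V)^\ell$ with $\ell\ge-1$.

Suppose that some $\ell\ge0$ occurs, with $0<q\le2n$. By (4) and the spectral sequence starting with $d$, this character occurs in (5) for $k=q-n$, with $1\le k\le n$. We obtain a nonzero equivariant map
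$$(\det V)^{\ell+1}\otimes V^{\otimes k}\to(\operatorname{Sym}V)^{\otimes(k-1)}.$$
Every Young diagram on the left has $n$ rows. By Pieri's rule, every diagram on the right has at most $k-1<n$ rows. This is a contradiction.

Finally, the weight $-n$ subcomplex is a direct summand, so the inclusion in the lemma is injective on cohomology in all degrees. ∎

## 4. Cochains of the Lie $(p+1)$-algebra

The underlying complex of $\mathfrak g_\infty$ is $\Omega^0(M)\to\dots\to\Omega^{n-2}(M)$. Let $B_j$ be the projection onto $\Omega^j(M)$, viewed as a form-valued cochain of cochain degree $n-1-j$. Put $B=\sum B_j$ and $\nu=\tilde\mu-\mu$. With suitable signs for the $B_j$, the definition of the brackets reads
$$DB=\nu. \tag{6}$$
Indeed, successive choices of signs give $DB=\sum_{k\geq1}\varepsilon_k\tilde\mu_k$, where $\tilde\mu_k$ is the component of arity $k$, $\varepsilon_k=\pm1$ and $\varepsilon_1=1$. Then $D^2=0$ and $\delta\tilde\mu_k=-d\tilde\mu_{k+1}\ne0$, for $1\le k<n$, force all $\varepsilon_k=1$.

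### 4.1 Comparison with the Lie algebras

For either parity of $n$, fix closed compactly supported forms $\alpha_a$ representing a homogeneous basis of $H_c(M)$. We identify $H_c(M)$ with their span. By Poincaré duality, $q(\beta)=(\int\beta\alpha_a)_a$ identifies $H(M)$ with a product of lines.

The map $q:\Omega(M)\to H(M)$ is a continuous homotopy equivalence. To see this, take a locally finite good cover. The Čech–de Rham argument uses only a partition of unity and the operators of the Poincaré lemma. It therefore gives a continuous homotopy equivalence with the real Čech complex. That complex is the dual of a complex of vector spaces, so it splits continuously.

Thus there are a continuous section $i$ of $q$, with closed values, and a continuous operator $G$ such that
$$dG+Gd=1-\Pi,\qquad \Pi\beta=iq(\beta)=\sum_a\Big(\int\beta\alpha_a\Big)\beta^a .$$
On form-valued cochains this gives $DG+GD=1-\Pi$.

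Put $x_a=\int\nu\alpha_a$ for $|\alpha_a|\ge1$, and $b_a=\int B\alpha_a$ for $|\alpha_a|\ge2$. Then $|b_a|=|\alpha_a|-1$ and $\delta b_a=x_a$.

**Lemma 3.** *The inclusion $C(\mathfrak g_2)\otimes\operatorname{Sym}\langle b_a\rangle\to C(\mathfrak g_\infty)$ is a quasi-isomorphism. For the algebra $\hat{\mathfrak g}_\infty$ of infinite jets at $0\in\mathbb R^n$, so is $C(S)\otimes\operatorname{Sym}\langle b\rangle\to C(\hat{\mathfrak g}_\infty)$, where $b=B_0(0)$ and $\delta b=e$.*

*Proof.* The splitting above decomposes the topological complex $\mathfrak g_\infty$ as the sum of $\mathfrak g_2$, the regraded space $H^{\le n-2}(M)$, and a continuously contractible complex. A continuous multilinear form involves only finitely many coordinates of a product of lines. So the stated subalgebra consists exactly of the cochains on the first two summands.

Filter by arity. This filtration is finite in each degree. The associated graded differential comes from the unary bracket, so the contraction proves the claim. The formal case is identical, using the formal Poincaré lemma. ∎

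The same splitting gives
$$C(\mathfrak g_3)=C(\mathfrak g_2)\otimes\Lambda\langle b_a:|\alpha_a|=2\rangle,\qquad C(\mathfrak g_1)\cong C(\mathfrak g_2)\otimes\Lambda\langle x_a:|\alpha_a|=1\rangle. \tag{7}$$
The first is an identity of dg algebras, with $\delta b_a=x_a$. The second is an isomorphism of graded algebras. The $x_a$ of degree one are cocycles, and the quotient by the ideal they generate is the dg algebra $C(\mathfrak g_2)$.

### 4.2 A model for the local cochains

Modulo $I$ we have $dx^i=\xi^i$. The quotient by $I$ is therefore the algebra of function-valued differential cochains, with the differential for the natural action on $C^\infty(M)$. By Cartan's formula for the exterior derivative,
$$\rho(a)(v_1,\dots,v_k)=a(\hat v_1,\dots,\hat v_k)$$
defines a dg algebra map from $\mathcal A$ to this quotient. For $\alpha\in\Omega(M)$ we have $\rho(\alpha)\equiv\alpha \pmod I$.

Since $I\tilde\mu=0$ and $D\tilde\mu=0$, the map $a\mapsto\rho(a)\tilde\mu$ is an $\Omega(M)$-linear chain map. Its integral is $\Psi$. In particular,
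$$x_a=(-1)^{n|\alpha_a|}\Psi(\alpha_a).$$
For even $n$, this matches the notation in (2).

Define a dg $\Omega(M)$-module
$$\mathcal U=\Omega(M)\,b\ \oplus\ \mathcal A\,e\ \oplus\ \Omega(M)\,y,\qquad |b|=n-1,\quad |e|=n,\quad |y|=2n-1,$$
with $Db=e$ and $De=Dy=0$. The last summand is present only for even $n$. Define a module map to the differential cochains of $\mathfrak g_\infty$ of positive arity by
$$\Phi(b)=B,\qquad \Phi(ae)=\text{the positive-arity part of }\rho(a)\tilde\mu,\qquad \Phi(y)=B(\tilde\mu+\mu).$$
It is a chain map, by (6) and because $D\Phi(y)=\tilde\mu^2-\mu^2=0$ for even $n$.

Write $\mathcal U=\Omega(M)\otimes U$, and give $U$ the differential whose only nonzero component is $b\mapsto e$. In a chart with $\mu=d^nx$, the part of $\Phi$ of form degree zero is the constant map
$$\Phi_0:U\to\hat C:=C^{>0}(\hat{\mathfrak g}_\infty),\qquad b\mapsto b,\qquad h_{i_1}\cdots h_{i_s}e\mapsto h_{i_1}\cdots h_{i_s}e,\qquad y\mapsto be .$$
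Indeed, after multiplication by $e$, only the values of $\rho(h_i)$ on vector fields vanishing at the given point matter. The lifts of such fields are vertical there. On the fibre, the Chern–Simons form is a nonzero multiple of the standard bi-invariant form, which gives $\operatorname{tr}\Xi^{2i-1}$.

**Lemma 4.** *The map $\Phi_0$ is $2n$-connected. Both $U$ and $\hat C$ are acyclic in degrees $\le n$.*

*Proof.* By Lemmas 1, 2 and 3, the map $(\mathbb R\oplus\Lambda(h)e)\otimes\operatorname{Sym}\langle b\rangle\to C(\hat{\mathfrak g}_\infty)$ is $2n$-connected. Divide its source by $\mathbb R\oplus U$. What remains is spanned by

* the elements of $\Lambda^{>0}(h)\,e\,b^\ell$ with $\ell\ge1$, which have degree at least $2n+2$;
* for odd $n$, the acyclic pairs $b^\ell,\ b^{\ell-1}e$ with $\ell\ge2$.

This proves the first claim. The cohomology of $U$ is spanned by $\Lambda^{>0}(h)e$ and, for even $n$, by $y$. It lies in degrees at least $\min(n+3,2n-1)\ge n+1$. The second claim follows. ∎

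## 5. From formal to global cohomology

Integration gives a chain map $\int\Phi:\mathcal U_c[n]\to C(\mathfrak g_\infty)$, where $[n]$ lowers degrees by $n$.

**Proposition 5.** *The induced map $\operatorname{Sym}(\mathcal U_c[n])\to C(\mathfrak g_\infty)$ is $n$-connected.*

We use the diagonal filtration of Gelfand and Fuks [Fu, §2.4], the Schwartz kernel theorem, and two classical facts about distributions.

**(Schwartz.)** A compactly supported distribution supported on a closed submanifold is locally a unique finite sum of transverse derivatives of distributions on the submanifold. Its support is the union of their supports.

**(Łojasiewicz; [Ma, Chapters IV and VII].)** Suppose that closed sets $Z',Z''$ are locally real analytic in a common chart. Then every distribution supported in $Z'\cup Z''$ is the sum of one supported in $Z'$ and one supported in $Z''$.

The second fact applies to unions of partial diagonals in $M^k$, which are locally unions of linear subspaces. Cutoff functions give the version with compact supports.

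For closed $Z\subset M^r$, let $\mathcal D_Z$ be the complex of compactly supported currents with support in $Z$, graded as differential forms.

**Lemma 6.** *If $Z$ is a union of partial diagonals of codimension at least $c$, then $H^i(\mathcal D_Z)=0$ for $i<c$.*

*Proof.* First let $Z$ be a single partial diagonal, with normal bundle $N$. Filter by transverse order minus form degree. By Schwartz's theorem, the associated graded complex consists of the compactly supported distributional sections of $\Lambda T^*M^r|_Z\otimes\operatorname{Sym}N$ over $Z$. In normal coordinates $w^j$, its differential is $\sum dw^j\otimes\partial/\partial w^j$. This Koszul complex of vector bundles is split exact in form degrees below $\operatorname{rank}N$.

In general, use induction on the number of diagonals. Write $Z=Z'\cup Z''$, where $Z''$ is one diagonal, not contained in any of the others. Then $Z'\cap Z''$ is a union of fewer diagonals, of codimension at least $c+1$. Łojasiewicz's theorem gives an exact sequence
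$$0\to\mathcal D_{Z'\cap Z''}\to\mathcal D_{Z'}\oplus\mathcal D_{Z''}\to\mathcal D_Z\to0 .$$
Its long exact cohomology sequence completes the induction. ∎

*Proof of Proposition 5.*

**Step 1: the diagonal filtration.** A cochain of arity $k$ is a compactly supported distributional section of a vector bundle on $M^k$, invariant under the signed action of $\mathfrak S_k$. Let $F_r$ consist of the cochains supported on tuples with at most $r$ distinct entries. The brackets are differential operators, so $F_r$ is a subcomplex. The filtration is exhaustive, and $F_0=\mathbb R$.

Our map sends $\operatorname{Sym}^{\le r}$ into $F_r$. So it suffices to prove that
$$\operatorname{Sym}^r(\mathcal U_c[n])\to F_r/F_{r-1} \tag{8}$$
is $n$-connected for each $r\ge1$.

Let $T_r\subset C(\mathfrak g_\infty^{\oplus r})$ be the subcomplex of cochains which have positive arity in each summand and are supported where all arguments from the same summand sit at the same point. These supports lie in copies of $M^r$. For closed $Z\subset M^r$, let $T_r(Z)$ be the subcomplex supported in $Z$. Let $\Delta\subset M^r$ be the set of tuples with a repeated entry; it is empty for $r=1$.

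Restriction along the diagonal $\mathfrak g_\infty\to\mathfrak g_\infty^{\oplus r}$ induces an isomorphism
$$\big(T_r/T_r(\Delta)\big)_{\mathfrak S_r}\cong F_r/F_{r-1}. \tag{9}$$
To check this, fix the arity $k$. An element of $(T_r)_{\mathfrak S_r}$ is an $\mathfrak S_k$-invariant family $(u_\sigma)$, indexed by the partitions $\sigma$ of $\{1,\dots,k\}$ into $r$ blocks. Here $u_\sigma$ is supported on the corresponding diagonal $\Delta_\sigma\cong M^r$. The map sends the family to $\sum u_\sigma$.

Surjectivity in (9) follows from Łojasiewicz's theorem and averaging over $\mathfrak S_k$. A tuple with exactly $r$ distinct entries lies on exactly one $\Delta_\sigma$. So $\sum u_\sigma\in F_{r-1}$ if and only if every $u_\sigma$ is supported in $\Delta$. This proves (9).

**Step 2: a resolution of $T_r(Z)$.** Let $\mathcal C\to M$ be the bundle of cochains of positive arity on infinite jets of $\mathfrak g_\infty$. Its fibre is $\hat C$, and in each degree it is a union of bundles of finite rank.

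Let $\mathcal K_r(Z)$ consist of the currents in $\mathcal D_Z$ with coefficients of finite jet order in $\mathcal C^{\boxtimes r}$. Such an element takes arguments in $\mathfrak g_\infty^{\oplus r}$ and returns a current on $M^r$. The differential is $\delta+d$, where $d$ differentiates the resulting current. We claim that integration is a quasi-isomorphism
$$\mathcal K_r(Z)[nr]\to T_r(Z). \tag{10}$$

It suffices to show that, in each cochain degree, the $d$-complex resolves $T_r(Z)$. Fix the number $k$ of arguments, their form degrees, and the summands they belong to. We may ignore symmetry, since taking invariants of a finite group is exact.

Let $\tau$ be the tangent bundle of the relevant diagonal $M^r\subset M^k$, and let $\tau'=TM^k|_{M^r}$. Give filtration degree $\ell$ to elements of form degree $nr-i$ and total jet order $\ell-i$. Filter $T_r(Z)$ by transverse order. Differentiating a coefficient current lowers the filtration degree, so only the symbol of $d$ survives in the associated graded complex.

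By Schwartz's theorem, the associated graded augmented complex comes from the Koszul resolution
$$\cdots\to\Lambda^2\tau\otimes\operatorname{Sym}^{\ell-2}\tau'\to\tau\otimes\operatorname{Sym}^{\ell-1}\tau'\to\operatorname{Sym}^\ell\tau'\to\operatorname{Sym}^\ell(\tau'/\tau)\to0 .$$
One tensors it with a fixed vector bundle and takes distributional sections with compact support in $Z$. An exact sequence of vector bundles splits, so the result is exact. The filtrations are exhaustive and bounded below. This proves the claim.

**Step 3: comparison with the model.** Let $\mathcal U_r(Z)=\mathcal D_Z\otimes U^{\otimes r}$, with the differential induced from $\mathcal U$. The map $\Phi$ induces a chain map $\mathcal U_r(Z)\to\mathcal K_r(Z)$.

Replace one tensor factor at a time and apply Lemma 4. This shows that the cone of $\Phi_0^{\otimes r}$ has cohomology only in degrees at least
$$(2n+1)+(r-1)(n+1)=nr+n+r .$$

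Filter the cone of $\mathcal U_r(Z)\to\mathcal K_r(Z)$ by form degree. This filtration is finite, and the associated graded differential is linear over $C^\infty(M^r)$. In a product of volume-preserving charts, it is the constant differential of $\operatorname{Cone}(\Phi_0^{\otimes r})$.

A partition of unity writes any cocycle for this differential as a finite sum of cocycles supported in such charts. In total degree below $nr+n+r$, each summand has a primitive, obtained by applying a constant linear map to its coefficients. This does not enlarge its support. Together with (10), this shows that
$$\mathcal U_r(Z)[nr]\to T_r(Z)\quad\text{is $(n+r-1)$-connected.} \tag{11}$$

**Step 4: conclusion.** Filter $\mathcal U_r(Z)$ by the number of factors $h_i$. The associated graded complex is the ordinary tensor product of the complexes $\mathcal D_Z$ and $U^{\otimes r}$.

Take $Z=\Delta$ and $r\ge2$. By Lemmas 4 and 6, $\mathcal U_r(\Delta)[nr]$ has cohomology only in degrees at least $n+r(n+1)-nr=n+r$. By (11), $T_r(\Delta)$ is acyclic in degrees $\le n+1$. Hence $T_r\to T_r/T_r(\Delta)$ is $n$-connected. This is also true, trivially, for $r=1$.

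Take $Z=M^r$. The same filtration, de Rham's theorem for currents, and the Künneth theorem with compact supports show that $\mathcal U_c^{\otimes r}\to\mathcal U_r(M^r)$ is a quasi-isomorphism. By (11), the external product map $(\mathcal U_c[n])^{\otimes r}\to T_r$ is $n$-connected. It is $\mathfrak S_r$-equivariant.

Compose these two maps, take coinvariants, and apply (9). This shows that (8) is $n$-connected. ∎

## 6. Proof of Theorem B

### The case $t=\infty$

The subcomplex $\Omega_c(M)b\oplus\Omega_c(M)e$ of $\mathcal U_c$ is acyclic. Hence $H(\mathcal U_c[n])=\bar K\oplus Y$, and Proposition 5 is the required statement.

### Construction of the maps for $t=1,2$

Choose a subcomplex $W\subset\mathcal A_c$ as follows.

* For $k\le2$, let $W^k$ be spanned by the $\alpha_a$ of degree $k$.
* Let $W^3$ be a complement to $d\Omega_c^2(M)$ in $\mathcal A_c^3$ which contains the $\alpha_a$ of degree 3.
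* For $k\ge4$, let $W^k=\mathcal A_c^k$.

Then $W\to\mathcal A_c$ is a quasi-isomorphism, and $W$ contains every $\alpha_a$.

For $t=1,2,3$, define $\mathfrak N_t=\operatorname{Sym}(W^{\ge t}\oplus Y)$. Its differential is that of $W$, together with $\delta y_\alpha=Q(\alpha)$. In (2) we read $x_a$ as $\alpha_a\in W$, or as zero if $|\alpha_a|<t$. A chain map $W\to K$ inducing the identity on cohomology gives a dg algebra map $\mathfrak N_t\to\mathfrak M_t$. Filtering by word length in $Y$ shows that it is a quasi-isomorphism.

Define $\varphi_1:\mathfrak N_1\to C(\mathfrak g_1)$ by $\Psi$ on $W^{\geq 1}$. For even $n$ we must also define it on $Y$. Put
$$u=G\nu,\qquad m=\mu+\Pi\nu=\mu+\sum x_a\beta^a .$$
Then $Dm=0$ and $\tilde\mu=m+Du$. Therefore
$$D\big(u(\tilde\mu+m)\big)=\tilde\mu^2-m^2=-m^2 .$$
Set
$$\varphi_1(y_\alpha)=-\int_Mu\,(\tilde\mu+m)\,\alpha .$$
Its differential is $\int m^2\alpha=\varphi_1(Q(\alpha))$, so $\varphi_1$ is a dg algebra map. Restriction to $\mathfrak g_2$ kills the $x_a$ of degree one, and gives $\varphi_2:\mathfrak N_2\to C(\mathfrak g_2)$.

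### The case $t=2$

By Lemmas 1 and 3, it suffices to show that
$$\varphi_2':\mathfrak N_2\otimes\operatorname{Sym}\langle b_a\rangle\to C(\mathfrak g_\infty)$$
is $n$-connected. In the source, $\delta b_a=(-1)^{n|\alpha_a|}\alpha_a$.

For even $n$, we first change generators. Let $B_H=\Pi B=\sum b_a\beta^a$, so that $DB_H=m-\mu$. The expression $\int B_H(m+\mu)\alpha$ is a polynomial in the $b_a$ and $x_a$, and its differential is $Q(\alpha)$. In the source of $\varphi_2'$ we may therefore replace the generator $y_\alpha$ by the cocycle
$$y'_\alpha=\int B_H(m+\mu)\alpha-y_\alpha .$$

To identify its image, use $B=B_H+u+DGB$ and $D(B_Hu)=(m-\mu)u-B_H\,Du$. Modulo $D$-exact terms,
$$B(\tilde\mu+\mu)\equiv B_H(m+\mu)+B_H\,Du+u(\tilde\mu+\mu)\equiv B_H(m+\mu)+u(\tilde\mu+m).$$
Thus $\varphi_2'(y'_\alpha)$ is cohomologous to $\int\Phi(y\alpha)$.

For either parity of $n$, the source of $\varphi_2'$ is now the symmetric algebra on the complex
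$$\mathcal V=W^{\ge2}\oplus\langle b_a\rangle\oplus\langle y'_\alpha\rangle ,$$
with no $y'_\alpha$ when $n$ is odd. Map $\mathcal V$ to $\mathcal U_c[n]$ by $w\mapsto we$, $b_a\mapsto b\alpha_a$ and $y'_\alpha\mapsto y\alpha$.

This map is a quasi-isomorphism. Indeed, $\Omega_c(M)b\oplus\mathcal A_ce$ is, up to shift, the cone of $\Omega_c(M)\to\mathcal A_c$. It is quasi-isomorphic to the cone of $\langle\alpha_a\rangle\to W$, in which the contributions of the $\alpha_a$ of degrees 0 and 1 cancel.

Under this identification, $\varphi_2'$ and the map of Proposition 5 agree on the generators $H(\mathcal V)$ of the cohomology algebra. So they induce the same map on cohomology. Hence $\varphi'_2$ is $n$-connected, and so is $\varphi_2$.

### The case $t=1$

Filter both sides of $\varphi_1$ by powers of the ideal generated by the $x_a$ of degree one. These filtrations are finite in each degree. By (7), the associated graded map is $\varphi_2$ tensored with an isomorphism of exterior algebras on these $x_a$. It is therefore $n$-connected.

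### The case $t=3$

By (7) and Lemma 1, the map
$$\mathfrak N_2\otimes\Lambda\langle b_a:|\alpha_a|=2\rangle\to C(\mathfrak g_3)$$
is $n$-connected. Setting $b_a$ and $\alpha_a$ to zero for $|\alpha_a|=2$ maps its source onto $\mathfrak N_3$. After filtering by word length in $Y$, this projection only removes the contractible pairs $(b_a,\alpha_a)$. So it is a quasi-isomorphism. This completes the proof of Theorem B. ∎

## 7. Proof of Corollary C

(1) The only elements of $\mathfrak M_2$ of degree at most $n-1$ that involve $Y$ are those containing the generator $y_1$, for the unit class $1\in H^0_c(M)$. This generator has degree $n-1$ and exists only for closed $M$ of even dimension. So the only coboundaries in degrees $\le n$ are the multiples of $Q(1)$. Apply Theorem B and $\kappa=\pm\Psi\circ\pi^*$.

(2) By (6), a continuous $L_\infty$-section is the same as a form-valued cochain $B'$ on $\mathfrak g_2$, of positive arity, with $DB'=\nu$; compare [FLZ, Proposition 2.5]. If $B'$ exists, then $x_a=\delta\int B'\alpha_a$. Conversely, if $x_a=\delta t_a$ whenever $|\alpha_a|\geq2$, take $B'=G\nu+\sum t_a\beta^a$. So a section exists if and only if all charge classes vanish.

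Now apply (1). If $n$ is even and $\pi^*H^k(M)=0$ for $2\le k\le n-1$, then $Q(1)=2\pi^*[\mu]$ in $\mathfrak M_2$. In that case the point charge vanishes automatically.

(3) For closed $M$, a cocycle in $\mathcal A^3$ has the form $\alpha+ch_2$, with $c$ constant and $d\alpha=-c\operatorname{tr}R^2$. So $K^3\cong H^3(M)\oplus\mathbb R$ if $p_1=0$, and $K^3\cong H^3(M)$ otherwise. For $n\ne4$ we have $H^3(\mathfrak M_2)=K^3$.

For $n=4$ the same holds provided $Q(1)\ne0$. If $p_1=0$, then $\pi^*$ is injective on $H^4(M)$, so the linear term $2\pi^*[\mu]$ of $Q(1)$ is nonzero. If $p_1\ne0$, the signature theorem gives $K^2=H^2(M)\ne0$. The quadratic term of $Q(1)$ is then the inverse of the intersection form, which is nonzero.

(4) The graded space $\bar K$ vanishes below degree 3, and $\bar K^3=H^0_c(M)h_2$. For $n\geq3$, the space $Y$ contributes in degrees $\le3$ only when $n=4$, and then by one copy of $H^0_c(M)$ in degree 3. Apply Theorem B with $t=\infty$. ∎
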